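\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{comment}{Comment}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Large time asymptotics of the Banfi--Marchesini--Smye equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
The Banfi--Marchesini--Smye equation is a nonlocal equation of Fisher-KPP type which resums the non-global logarithms of jet physics. It was predicted in 2002 that its solution decays like a Gaussian in the evolution time, at a rate independent of the jet region, and that it asymptotically factorizes over the two legs of the radiating dipole. We prove both predictions for every smooth jet region, with no collinear cutoff. We also show that the predicted formula needs a correction: the logarithm of the solution is
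$-\frac c2t^2+\frac{3}{2\gamma}t\ln t+bt+o(t)$, where $c=4.883\ldots$ and $\gamma=0.6275\ldots$ are universal and only $b$ depends on the geometry. The corresponding result is proved for dipoles with one leg outside the jet region, which covers the hemisphere mass distribution.

\section{Introduction}

We study the behavior as $t\to\infty$ of the nonlocal equation
\begin{equation}\label{main}
\p_tG_t(x,y)=\int_\C\big[\one_J(z)G_t(x,z)G_t(z,y)-G_t(x,y)\big]K(x,y;dz),\qquad G_0\equiv1,
\end{equation}
where $x\ne y$ belong to $J$,
$$K(x,y;dz)=\frac{|x-y|^2}{|x-z|^2|z-y|^2}\,\frac{d^2z}{2\pi},$$
and $J$ satisfies

\medskip
\noindent{\bf (H)} {\it $J\subset\C$ is a nonempty bounded open set with $C^2$ boundary, not necessarily connected.}
\medskip

This is the equation of Banfi, Marchesini and Smye (BMS) \cite{BMS}. It is usually written for unit vectors $a,b,k\in S^2$, with the kernel
$$\frac{1-a\cdot b}{(1-a\cdot k)(1-k\cdot b)}\,\frac{d\Omega_k}{4\pi}.$$
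The kernel is M\"obius invariant, and stereographic projection from a point exterior to the jet region gives \eqref{main} (see \cite{HU}). The standard examples are one cone or a hemisphere, for which $J$ is a disc, and two opposite cones, for which $J$ is a union of two discs.

In quantum chromodynamics with a large number of colors, a pair of fast particles (a dipole) radiates soft gluons, and each gluon splits the dipole that emitted it into two new dipoles. The value $G_t(x,y)$ is the probability that no gluon above a given energy is emitted outside $J$. The time $t$ is the logarithm of a ratio of energies, weighted by the coupling. The resulting non-global logarithms were found by Dasgupta and Salam \cite{DS1}. They also observed numerically a growing buffer region inside $J$ which is free of radiation \cite{DS2}. The equation has since been expanded to high order \cite{SZ}, and the convergence of successive approximations has been studied by means of a collinear cutoff \cite{LMN}.

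The function $1-G$ solves an equation of Fisher-KPP type, whose front moves toward small values of $|x-y|$. A fixed dipole lies far behind this front. Since $K$ has infinite mass, the solution there decays faster than any exponential. Our objective is to determine this decay. We first recall what has been predicted.

\subsection{Predicted asymptotics of \eqref{main}}

From a scaling hypothesis, BMS \cite[(5.7), (5.8)]{BMS} predicted that radiation near a leg $a$ is confined to a critical angle $\theta_{\rm crit}\simeq\lambda_ae^{-ct/2}$, and that
\begin{equation}\label{pred}
G_t(a,b)\simeq f_{ab}\,e^{-ct^2/2}\Big(\frac{\lambda_a\lambda_be^{-c'}}{1-a\cdot b}\Big)^t
\end{equation}
with universal constants $c,c'$. Their numerical estimate was $c\approx2.5$.

Marchesini and Mueller \cite{MM} related the small angle limit of the equation to the BFKL and Balitsky--Kovchegov equations. For the latter equation, a Gaussian law was derived heuristically by Levin and Tuchin \cite{LT}, and the front position was derived in \cite{MT,MP}. These arguments involve the BFKL characteristic function
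\begin{equation}\label{chi}
\chi(q)=\int_\C\big(|z|^{2q}+|1-z|^{2q}-1\big)K(0,1;dz)=2\psi(1)-\psi(q)-\psi(1-q),\qquad0<q<1,
\end{equation}
where $\psi=\Gamma'/\Gamma$. From now on,
$$c=\min_{0<q<1}\frac{\chi(q)}q=\frac{\chi(\gamma)}\gamma=4.883\ldots,\qquad\gamma=0.6275\ldots.$$

Neill \cite{Ne} matched an ansatz without real emissions to an eigenfunction of the linearized equation. This gives a family of candidates $\ln G_t\approx-\chi(q)t^2/(2q)$, among which he took the slowest, $-ct^2/2$. For a dipole with one leg outside $J$ he obtained $-ct^2/4$. He also suggested that the critical angle inherits the logarithmic shift of the front. These derivations are formal, and to our knowledge none of the predictions for \eqref{main} has been proved.

\subsection{Main results}

We assume (H) throughout. Functions on $J$ or $J\times J$ are extended by zero.

\begin{definition}
A {\rm solution} of \eqref{main} is a continuous function $G:[0,\infty)\times J\times J\to[0,1]$ which equals $1$ for $x=y$, is H\"older continuous in $(x,y)$ uniformly on each compact set, is $C^1$ in $t$, and satisfies \eqref{main} pointwise.
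\end{definition}

Put
$$m(t)=ct-\frac3{2\gamma}\ln(1+t),\qquad \ell(t)=e^{-m(t)/2},\qquad I_t(\sigma)=\int_0^t(\sigma+m(s))_+\,ds .$$
Note that $2\le m'\le c$. For a dipole $(x,y)$ we write $\sigma=\ln|x-y|^2$ and $\xi=\sigma+m(t)$.

\begin{theorem}\label{thm1}
\begin{itemize}
\item[(a)] (Existence and uniqueness) Equation \eqref{main} has exactly one solution.
\item[(b)] (Gaussian bounds) There is $C$ such that
$$\ln G_t(x,y)\le-I_t(\sigma)+C(1+\xi_+)\qquad\text{for all }t\ge0\text{ and }x\ne y\text{ in }J.$$
For each compact $J_0\subset J$ there is $C$ such that
$$\ln G_t(x,y)\ge-I_t(\sigma)-C(1+\xi_+)\qquad\text{for all }t\ge0\text{ and }x\ne y\text{ in }J_0.$$
\end{itemize}
\end{theorem}

Let $\mu(dw)=d^2w/(2\pi|w|^2)$. We define the {\it critical angle} $\theta_t(x)=e^{-\rho_t(x)}$ by
\begin{equation}\label{rho}
\rho_t(x)=\int_\C\big[\one_{|w|<1}-G_t(x,x+w)\big]\mu(dw).
\end{equation}
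If $G_t(x,\cdot)$ were the indicator function of a disc centered at $x$, then $\theta_t(x)$ would be its radius.

\begin{theorem}[Critical angle]\label{thm2}
There is a locally Lipschitz function $\lambda:J\to(0,\infty)$ such that, locally uniformly in $x\in J$,
$$\theta_t(x)\sim\lambda(x)\,t^{3/(4\gamma)}e^{-ct/2}\qquad\text{as }t\to\infty.$$
\end{theorem}

\begin{theorem}[Factorization]\label{thm3}
For all $x\ne y$ in $J$ there is $f(x,y)\in(0,\infty)$ such that
$$G_t(x,y)\sim f(x,y)\exp\Big(-\int_0^t\ln\frac{|x-y|^2}{\theta_s(x)\theta_s(y)}\,ds\Big)\qquad\text{as }t\to\infty.$$
\end{theorem}

\begin{corollary}\label{cor}
For all $x\ne y$ in $J$,
$$\ln G_t(x,y)=-\frac c2t^2+\frac3{2\gamma}(t\ln t-t)+t\ln\frac{\lambda(x)\lambda(y)}{|x-y|^2}+o(t).$$
\end{corollary}

\begin{proof}
Insert Theorem \ref{thm2} into Theorem \ref{thm3}.
\end{proof}

If the second leg is exterior to the jet region, we take it as the pole of the projection. The non-global factor of \cite[(62)]{SZ} is then $g_t(x)=e^{t\rho_0(x)}H_t(x)$, where
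\begin{equation}\label{oneleg}
\p_tH_t(x)=\int_\C\big[G_t(x,x+w)H_t(x+w)-\one_{|w|<1}H_t(x)\big]\mu(dw),\quad x\in J,\qquad H_0\equiv1.
\end{equation}
When $J$ is the unit disc, $g_t(0)=H_t(0)$ is the hemisphere function of Dasgupta and Salam. Solutions of \eqref{oneleg} are required to be bounded on bounded time intervals and to have the same regularity as solutions of \eqref{main}.

\begin{theorem}[One leg]\label{thm4}
Equation \eqref{oneleg} has exactly one solution. For each $x\in J$ there is $f_1(x)\in(0,\infty)$ such that $H_t(x)\sim f_1(x)\exp\big(\int_0^t\ln\theta_s(x)\,ds\big)$. In particular,
$$\ln H_t(x)=-\frac c4t^2+\frac3{4\gamma}(t\ln t-t)+t\ln\lambda(x)+o(t),$$
and $|x-y|^{2t}G_t(x,y)/(H_t(x)H_t(y))$ has a positive finite limit for $x\neq y$.
\end{theorem}

\subsection{Comments on the main results}

We first compare the results with the predictions.

\begin{comment}[The formula of BMS]
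The universal Gaussian decay and the product structure in \eqref{pred} are correct, and $c$ has the value selected by Neill. As it stands, \eqref{pred} is false for every choice of constants, because of the term $t\ln t$. This term is the integral of Bramson's logarithmic shift \cite{Br}. Theorem \ref{thm3} shows that the formula becomes a true asymptotic equivalence when it is written in terms of the exact critical angle.
\end{comment}

Next, we consider the role of the jet region.

\begin{comment}[Dependence on $J$]
Let $T$ be a M\"obius map such that $TJ$ is bounded. By uniqueness, the solution for $TJ$ at $(Tx,Ty)$ equals the solution for $J$ at $(x,y)$. Corollary \ref{cor} then gives $\lambda_{TJ}(Tx)=|T'(x)|\lambda_J(x)$. For the unit disc, $\lambda(x)=\lambda(0)(1-|x|^2)$. We do not compute $\lambda(0)$, and we give no rate for the error $o(t)$.
\end{comment}

Finally, we describe the proofs.

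\begin{comment}[Method]
We represent $G$ by the dipole cascade of \cite{Mu,DS1}, constructed without cutoff in the manner of Bertoin's growth-fragmentations \cite{Be}. Its longest dipoles are controlled by theorems of A\"id\'ekon \cite{Ai} and Madaule \cite{Ma}. As in Dadoun \cite{Da}, we apply these to discrete skeletons and return to continuous time by the Croft--Kingman lemma. These theorems do not see the positions or directions of the dipoles, nor events of probability $e^{-ct^2/2}$. We reach such events by comparison arguments; the lower bound makes the buffer picture of \cite{DS2,BMS} rigorous. The factorization rests on a maximum principle and on the fact that $\rho_t$ is locally Lipschitz uniformly in $t$.
\end{comment}

Section 2 introduces the cascade and proves Theorem \ref{thm1}(a). Theorems \ref{thm1}(b) and \ref{thm2} are proved in Sections 3 and 4, and Theorems \ref{thm3} and \ref{thm4} in Section 5.

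\section{Preliminary}

This section collects the facts about the cascade that we need. We write $D$ for the diameter of $J$ and $\delta(x)=\dist(x,\p J)$.

\subsection{The dipole cascade}

A dipole $d=(x,y)$ has vector $w=y-x\ne0$ and length $|d|=|w|$. For $\operatorname{Re}\zeta<1/2$, it can be split at $z=x+\zeta w$ or at $z=y-\zeta w$ into $(x,z)$ and $(z,y)$. The shorter piece $d^-$ has length $|\zeta||w|$, and the longer piece $d^+$ has vector $(1-\zeta)w$. Let $\nu$ consist of two copies of the restriction of $K(0,1;\cdot)$ to $\{\operatorname{Re}\zeta<1/2\}$, one for each choice of $z$. Under $\nu$, the point $z$ is distributed according to $K(x,y;\cdot)$. We have
\begin{equation}\label{nu}
\nu(d\zeta)\le C(1+|\zeta|)^{-2}\mu(d\zeta),\qquad\nu(|\zeta|>r)=2\ln(1/r)+O(1)\quad(0<r\le1).
\end{equation}

The initial dipole, called the root, is driven by a Poisson process of intensity $ds\,\nu(d\zeta)$. At each point of this process it jumps from $d$ to $d^+$ and gives birth to the child $d^-$. On bounded time intervals $\sum|\zeta|^\alpha<\infty$ for every $\alpha>0$. Hence the state $d(s)$ of the root is a well-defined pure jump process. For the same reason, It\^o's formula for pure jump processes holds for locally H\"older functions of $d(s)$. We denote the child born at time $s$ by $d^-(s)$. The children evolve independently by the same rule, and so on.

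An individual $u$ has generation $|u|$, birth time $b_u$, state at birth $d_u=(x_u,y_u)$, and vector $w_u(t)$ at time $t\ge b_u$. Sums at time $t$ run over $b_u\le t$. Given the past, the dipoles present at time $t$ generate independent cascades.

Let $\cR_t$ be the set of all endpoints of all dipoles up to time $t$. The cascade from $(x,y)$ is the image under $z\mapsto x+wz$ of the {\it standard cascade}, which starts from $(0,1)$. For the standard cascade put
$$R_t=\sup_{z\in\cR_t}|z|,\qquad B_t=\sum_{|u|\ge1}|d_u|.$$
An endpoint moves only by jumping across a newborn dipole. Hence, by induction on the generation, every Lipschitz function $\phi$ satisfies
\begin{equation}\label{chain}
\sup_{\cR_t}\phi\le\max\{\phi(x),\phi(y)\}+\sum_{|u|\ge1}|\phi(x_u)-\phi(y_u)|.
\end{equation}
In particular $R_t\le1+B_t$. Similarly $\sum_u|w_u(t)|\le1+2B_t$.

\begin{lemma}\label{moments}
For the standard cascade and $0<q<1$,
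$$\E\sum_u|w_u(t)|^{2q}=e^{\chi(q)t},\qquad\E\sum_{|u|\ge1}|d_u|^{2q}=\beta\int_0^te^{\chi(q)s}ds,$$
where $\beta=\int|\zeta|^{2q}d\nu<\infty$. Moreover $B_t\in L^r$ for $1\le r<2$.
\end{lemma}

\begin{proof}
Let $\alpha=\int(|1-\zeta|^{2q}-1)d\nu$. By induction, generation $n$ contributes $e^{\alpha t}(\beta t)^n/n!$ to the first expectation, and $\alpha+\beta=\chi(q)$ by \eqref{chi}. The second identity follows from the compensation formula.

Let $B_t^n$ be the contribution of generation $n$ to $B_t$. Then $B^1_t\le\prod_{s\le t}(1+|\zeta_s|)-1$, which tends to $0$ in $L^r$ as $t\to0$ by \eqref{nu}. Minkowski's inequality, conditionally on the first generation, gives $\|B_t^{n+1}\|_r\le\|B_t^1\|_r\|B^n_t\|_r$. So $B_t\in L^r$ for small $t$. In the same way $\|B_{t+s}-B_t\|_r\le\|1+2B_t\|_r\|B_s\|_r$, which covers all $t$.
\end{proof}

\begin{lemma}\label{layer}
Let $J_0\subset J$ be compact and $t>0$. There is $C$ such that the cascade from any dipole with endpoints in $J_0$ satisfies $\PP(\dist(\cR_t,\p J)\le\eta)\le C\eta^{1/4}$ for all $\eta>0$.
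\end{lemma}

\begin{proof}
Put $\delta_\eta=\delta+\eta$ and $F(x,y)=|x-y|^{1/2}\big(\delta_\eta(x)^{-3/4}+\delta_\eta(y)^{-3/4}\big)$. We claim that, uniformly in $d$ and $\eta$,
\begin{equation}\label{lyap}
\int[F(d^+)-F(d)]\,d\nu\le CF(d),\qquad\int F(d^-)\,d\nu\le CF(d).
\end{equation}
By symmetry, consider $z=x+\zeta w$. By \eqref{nu}, the functions $|\zeta|^{1/2}$ and $|1-\zeta|^{1/2}-1$ are $\nu$-integrable, and $(1+|\zeta|)^{1/2}\nu\le C\mu$. It is therefore enough to show that
\begin{equation}\label{lyap2}
\int\big(\delta_\eta(x+v)^{-3/4}-\delta_\eta(x)^{-3/4}\big)_+\,\mu(dv)\le C\delta_\eta(x)^{-3/4}.
\end{equation}
For $|v|\le\delta_\eta(x)/2$ the integrand is at most $C|v|\delta_\eta(x)^{-7/4}$, which gives the required bound. By (H), the mean of $\delta^{-3/4}$ over any disc of radius $r$ is at most $Cr^{-3/4}$. Summing over dyadic annuli bounds the rest of the integral.

By \eqref{lyap}, $e^{-Cs}F(d(s))$ is a supermartingale, and by induction
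$\E\sum_{|u|=n}F(d_u)\le e^{Ct}(Ct)^nF(d)/n!$.
Thus $\E\sum_uF(d_u)$ is bounded uniformly in $\eta$. The function $\phi=\delta_\eta^{-1/2}$ satisfies $|\phi(x)-\phi(y)|\le F(x,y)^2$. If $\eta$ is small and $\dist(\cR_t,\p J)\le\eta$, then \eqref{chain} gives $\big(\sum_uF(d_u)\big)^2\ge\frac12\eta^{-1/2}$. Markov's inequality completes the proof.
\end{proof}

In particular, almost surely the closure of $\cR_t$ does not meet $\p J$.

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm1}(a)]
With $\cR_t$ the range of the standard cascade, define
\begin{equation}\label{rep}
G_t(x,y)=\PP\big(x+(y-x)\cR_t\subset J\big).
\end{equation}
This function is symmetric in $x$ and $y$.

We first check its regularity, for bounded $t$ and for endpoints in a compact subset of $J$. Since $\E R_t<\infty$, we have $1-G_t(d)\le C|d|$. If the endpoints of $d$ and $\tilde d$ differ by at most $h$, the similarity taking $d$ to $\tilde d$ moves the points of $J$ by at most $Ch/|d|$. Lemma \ref{layer} gives $G_t(d)-G_t(\tilde d)\le C(h/|d|)^{1/4}$. Using the first bound when $|d|\le h^{1/5}$ and the second otherwise, we see that $G_t$ is locally H\"older of exponent $1/5$. Also,
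$$0\le G_t(d)-G_{t+\eps}(d)\le C\eta^{1/4}+\PP\big(|d|(B_{t+\eps}-B_t)\ge\eta\big)\le C\eta^{1/4}+C\eps/\eta,$$
so $G$ is continuous.

Let $T\le t$ be a stopping time for the Poisson process of the root. The endpoints of the root are limits of endpoints of its children, and they avoid $\p J$. Conditioning on the path of the root up to time $T$ therefore gives
\begin{equation}\label{mild}
G_t(d)=\E\Big[G_{t-T}(d(T))\prod_{s\le T}G_{t-s}(d^-(s))\Big].
\end{equation}
Use this with $t+\eps$ in place of $t$, where $T$ is the minimum of $\eps$ and the exit time from a small neighborhood of $d$. Replacing $G_{t+\eps-T}(d(T))$ by $G_t(d(T))$ produces an error $o(\eps)$. Indeed, $\PP(T<\eps)=O(\eps)$, $G$ is continuous, and jumps landing close to $\p J$ have small rate. It\^o's formula and dominated convergence then give
$$G_{t+\eps}(d)-G_t(d)=\eps\int\big[G_t(d^+)G_t(d^-)-G_t(d)\big]d\nu+o(\eps).$$
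The integral is the right side of \eqref{main}, and it is continuous in $t$. Hence $G$ is a solution.

Now let $\tilde G$ be any solution. By It\^o's formula, $\tilde G_{t-s}(d(s))\prod_{r\le s}\tilde G_{t-r}(d^-(r))$ is a bounded martingale when stopped at the exit from a compact subset of $\{(x,y)\in J^2:x\ne y\}$. It vanishes once an endpoint has left $J$. By Lemma \ref{layer} we may remove the stopping, so $\tilde G$ satisfies \eqref{mild} with $T=t$. Iteration gives
$$\tilde G_t(d)=\E\Big[\one\{d_u\in J^2\text{ for all }|u|<n\}\prod_{|u|=n}\tilde G_{t-b_u}(d_u)\Big].$$
If $\cR_t\not\subset J$, the indicator almost surely vanishes for large $n$. If $\cR_t\subset J$, then almost surely $\cR_t$ lies in a compact subset of $J$. There $1-\tilde G\le C|d|^\alpha$ for some $\alpha\in(0,1)$, and $\sum_{|u|=n}|d_u|^\alpha\to0$ by Lemma \ref{moments}. So the product tends to $1$, and $\tilde G=G$.
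\end{proof}

\subsection{The longest dipoles}

We use the following known results, in which a particle may have infinitely many children.

\begin{proposition}\label{brw}
Let $V$ be a supercritical non-lattice branching random walk on $\mathbb R$ without extinction. Suppose that, with sums over the first generation,
$$\E\sum e^{-V}=1,\qquad\E\sum Ve^{-V}=0,\qquad\E\sum V^2e^{-V}<\infty,$$
and that $\sum e^{-V}$ and $\sum V_+e^{-V}$ belong to $L^r$ for some $r>1$. In generation $n$ put $\tilde V=V-\frac32\ln n$. Then the following hold, with the minimum and the sums taken over generation $n$.
\begin{itemize}
\item[(1)] (\cite[Theorem 1.1]{Ai}) $\min\tilde V$ converges in law to a real random variable.
\item[(2)] (\cite[Theorem 1.1]{Ma}) $\sum\delta_{\tilde V}$ converges in law for the vague topology.
\item[(3)] (\cite[Proposition 2.1]{Ma}) For each $\beta>1$ there is $C$ such that $\PP\big(\sum e^{-\beta\tilde V}\ge e^{\beta x}\big)\le C(1+x)e^{-x}$ for all $n\ge2$ and $x\ge1$.
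\end{itemize}
\end{proposition}

Fix $\tau>0$. The numbers $V=\chi(\gamma)n\tau-\gamma\ln|w_u(n\tau)|^2$ form a branching random walk. It is non-lattice because the vector of the root has a density. The three moment conditions follow from Lemma \ref{moments} and $\gamma\chi'(\gamma)=\chi(\gamma)$. Since $1<2\gamma<2$, the remaining conditions follow from
$$\sum e^{-V}\le C(1+2B_\tau)^{2\gamma},\qquad\sum V_+e^{-V}\le C(1+2B_\tau).$$
Moreover $\tilde V=-2\gamma\ln(\ell(n\tau)|w_u(n\tau)|)+\text{const}+o(1)$. Put $W_t(q)=\sum_u(\ell(t)|w_u(t)|)^{2q}$. Since $\gamma>1/2$, part (3) with $\beta=q/\gamma$ gives
\begin{equation}\label{W}
\sup_n\E\,W_{n\tau}(q)^{1/(2q)}<\infty\qquad(\gamma<q<1).
\end{equation}

\begin{lemma}\label{front}
We have $\E R_t\le C/\ell(t)$, and the variables $1/(\ell(t)R_t)$, $t\ge0$, are tight. Consequently there are $C,\xi_0$ such that, for all $t\ge0$ and $x,y\in J$,
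\begin{equation}\label{frontbd}
1-G_t(x,y)\le\frac{C|x-y|}{\delta(x)\ell(t)},\qquad\quad G_t(x,y)\le\frac12\ \text{ if }\ \xi\ge\xi_0.
\end{equation}
\end{lemma}

\begin{proof}
We have $R_{n+1}\le R_n+\max_u|w_u(n)|R_1^{(u)}$, where the $R_1^{(u)}$ are independent copies of $R_1\in L^{2q}$. Bound the maximum by the $\ell^{2q}$ norm and apply Jensen's inequality conditionally on the cascade up to time $n$. By \eqref{W}, $\E(R_{n+1}-R_n)\le C/\ell(n)$. Summing, and using $m'\ge2$, gives the first claim. The second follows from $R_n\ge\frac12\max_u|w_u(n)|$, Proposition \ref{brw}(1), and the monotonicity of $R_t$. Finally, \eqref{rep} gives
$\PP(|x-y|R_t<\delta(x))\le G_t(x,y)\le\PP(|x-y|R_t\le D)$.
\end{proof}

\section{Gaussian bounds}

In this section we pass from \eqref{frontbd} to estimates far behind the front.

\begin{proof}[Proof of Theorem \ref{thm1}(b)]
We proceed in four steps.

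\smallskip\noindent{\bf Step 1.} {\it A comparison principle.}
Suppose that $G\le\Psi(\xi)$ for all times and dipoles, where $0\le\Psi\le1$. Let $A\ge\max\{0,\ln D^2\}$. Let $F(t,\sigma)>0$ be a $C^1$ function such that $F\ge1$ where $\xi\le A$, and
\begin{equation}\label{super}
\p_t\ln F(t,\sigma)\ge\int\Big[\Psi(\xi+\ln|\zeta|^2)\frac{F(t,\sigma+\ln|1-\zeta|^2)}{F(t,\sigma)}-1\Big]\nu(d\zeta)\qquad\text{where }\xi>A.
\end{equation}
We claim that $G\le F$. Let $T$ be the first time $s$ at which $\ln|d(s)|^2+m(t-s)\le A$, with $T=t$ if there is none. Then $G_{t-T}(d(T))\le F(t-T,\ln|d(T)|^2)$: in the first case $F\ge1$, and in the second $|d(t)|>D$, so the left side is zero. By \eqref{super}, the process
$$F(t-s,\ln|d(s)|^2)\prod_{r\le s}\Psi\big(\ln|d^-(r)|^2+m(t-r)\big)$$
stopped at $T$ is a nonnegative local supermartingale. The claim follows from \eqref{mild}.

\smallskip\noindent{\bf Step 2.} {\it We prove that}
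\begin{equation}\label{expo}
G_t(x,y)\le\Psi_1(\xi):=\min\{1,Ce^{-6\xi}\}.
\end{equation}
By \eqref{frontbd} we may take $\Psi=1-\frac12\one_{[\xi_0,\infty)}$. Let $F=e^{-6(\xi-A)}$. The left side of \eqref{super} is at least $-6c$. Since $|1-\zeta|\ge1/2$, for $\xi\ge\xi_0$ the right side is at most
$$\int\big(|1-\zeta|^{-12}-1\big)_+d\nu-\tfrac12\nu\big(|\zeta|^2>e^{\xi_0-\xi}\big)\le C-\xi/2.$$
So \eqref{super} holds when $A$ is large.

\smallskip\noindent{\bf Step 3.} {\it The upper bound.}
Take $\Psi=\Psi_1$ and $F=e^{-I_t(\sigma-A)}$. For $\xi>A$ the left side of \eqref{super} equals $A-\xi$. Since $m'\ge2$, we have $0\le\p_\sigma I_t\le\xi_+/2$. If $|1-\zeta|\ge1$, the ratio in \eqref{super} is at most $1$. If $|1-\zeta|<1$, then $|\zeta|<1$ and $-\ln|1-\zeta|^2\le4|\zeta|$, so the ratio is at most $e^{2\xi|\zeta|}$. Hence the right side of \eqref{super} is at most
$$-\int\big[1-\Psi_1(\xi+\ln|\zeta|^2)\big]d\nu+\int_{|\zeta|<1}\Psi_1(\xi+\ln|\zeta|^2)\big(e^{2\xi|\zeta|}-1\big)d\nu .$$
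The first integral is at least $\xi-C$ by \eqref{nu}. In the second, the region $|\zeta|\le e^{-\xi/4}$ contributes at most $C\xi e^{-\xi/4}$, and the rest contributes at most $C(1+\xi)e^{-3\xi}e^{2\xi}$. So \eqref{super} holds when $A$ is large, and
$$\ln G_t(x,y)\le-I_t(\sigma-A)\le-I_t(\sigma)+A\xi_+/2 .$$

\smallskip\noindent{\bf Step 4.} {\it The lower bound.}
Let $J_1\subset J$ be a compact neighborhood of $J_0$. By \eqref{frontbd} there is $\eps>0$ such that
\begin{equation}\label{small}
G_s(d)\ge e^{-|d|/(\eps\ell(s))}\qquad\text{if }d\in J_1^2\text{ and }|d|\le2\eps\ell(s).
\end{equation}
Let $x,y\in J_0$ and $w=y-x$. If $|w|\le\eps\ell(t)$, then \eqref{small} suffices. Otherwise let $t_0=\min\{s\ge0:\eps\ell(s)\le|w|\}$. Since $m'\ge2$, we have $t-t_0\le C(1+\xi_+)$.

For a small $\kappa>0$ and $s\in[t_0,t]$ put $r_s=\kappa\eps\ell(s)/|w|$, so that $r_s\le\kappa e^{-(s-t_0)}$. Let $\Omega$ be the event that the Poisson process of the root has no point $(t-s,\zeta)$ with $s\in[t_0,t]$ and $|\zeta|>r_s$. By \eqref{nu},
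$$-\ln\PP(\Omega)=\int_{t_0}^t\nu(|\zeta|>r_s)\,ds\le I_t(\sigma)+C_\kappa(t-t_0).$$
Consider the sums $S_1=\sum|\zeta|$ and $S_2=\sum|\zeta||w|/(\eps\ell(s))$ over the points with $s\in[t_0,t]$. Given $\Omega$, their means are at most $C\kappa$ and $C\kappa(t-t_0)$. So, with conditional probability at least $1/2$, we have $S_1\le4C\kappa$ and $S_2\le4C\kappa(t-t_0)$.

Fix $\kappa$ so small that in this case, up to time $t-t_0$, the root has length at most $2|w|$ and its endpoints stay in $J_1$. Apply \eqref{mild} with $T=t-t_0$. By \eqref{small} the product is at least $e^{-2S_2}$. The factor $G_{t_0}(d(T))$ is at least $e^{-2}$ if $t_0>0$, and equals $1$ if $t_0=0$. The lower bound follows.
\end{proof}

\section{The critical angle}

In this section we study the function \eqref{rho} and prove Theorem \ref{thm2}. We begin with two lemmas.

For a bounded set $S\subset\C$, let $\|S\|=\sup_{\zeta\in S}|\zeta|$ and $\mathcal E(x,S)=\{w:x+wS\not\subset J\}$. We write $d_H$ for the Hausdorff distance.

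\begin{lemma}\label{geom}
Let $J_0\subset J$ be compact. There are $C,h_0>0$ with the following property. If $x,x'\in J_0$, $|x-x'|\le h\le h_0$, $\|S\|>0$ and $d_H(S,S')\le h\|S\|$, then
$$\mu\big(\mathcal E(x,S)\,\triangle\,\mathcal E(x',S')\big)\le Ch.$$
\end{lemma}

\begin{proof}
Since $\mu$ is invariant under dilations, we may assume that $\|S\|=1$. Then $\frac12\le\|S'\|\le2$. Let $\delta_0=\dist(J_0,\p J)$. Both sets contain $\{|w|>2D\}$ and are disjoint from $\{|w|<\delta_0/2\}$. It is thus enough to bound the area of their symmetric difference.

Let $w\in\mathcal E(x',S')$ with $|w|\le2D$, and choose $\zeta'\in S'$ with $x'+w\zeta'\notin J$. Then $|\zeta'|\ge\delta_0/(2D)$. Choose $\zeta\in S$ with $|\zeta-\zeta'|\le2h$. The point $(x'+w\zeta'-x)/\zeta$ belongs to $\mathcal E(x,S)$ and lies within $Ch$ of $w$.

By (H), $\C\setminus J$ is a union of closed discs of some fixed radius $2r$. Hence
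$$\mathcal E(x,S)=\bigcup_{\zeta\in S\setminus\{0\}}\zeta^{-1}\big((\C\setminus J)-x\big)$$
is a union of closed discs of radius $r$, and so is $\mathcal E(x',S')$. Let $Z$ be the set of centers of those discs of $\mathcal E(x,S)$ which meet $\{|w|\le2D+1\}$. For small $h$ we have shown that
$$\mathcal E(x',S')\setminus\mathcal E(x,S)\subset\{r\le\dist(\cdot,Z)\le r+Ch\}.$$
The area of $\{\dist(\cdot,Z)\le s\}$ divided by $s^2$ is nonincreasing in $s$ (Kneser \cite{Kn}). So the last set has area $O(h)$. The other difference is treated in the same way.
\end{proof}

Taking $S=S'=\cR_t$ and using \eqref{rep}, we obtain
\begin{equation}\label{lip}
|\rho_t(x)-\rho_t(x')|\le\int\big|G_t(x,x+w)-G_t(x',x'+w)\big|\,\mu(dw)\le C|x-x'|
\end{equation}
for $x,x'\in J_0$ with $|x-x'|\le h_0$. The constant does not depend on $t$.

The next lemma adds the directions of the dipoles to Proposition \ref{brw}(2). We will twice use the following consequence of \eqref{W}. Let $0\le\phi\le1$ and $1-\phi(w)=O(|w|^{2q})$ as $w\to0$, for some $q\in(\gamma,1)$. Apply \eqref{W} with an exponent between $\gamma$ and $q$. It shows that the factors of $\prod_u\phi(\ell(n\tau)w_u(n\tau))$ whose argument lies outside $\{\eta\le|w|\le1/\eta\}$ have a product which tends to $1$ in probability as $\eta\to0$, uniformly in $n$. Thus vague convergence suffices to pass to the limit in such products.

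\begin{lemma}\label{angles}
For each $\tau>0$, the point processes $\Pi_n=\sum_u\delta_{\ell(n\tau)w_u(n\tau)}$ converge in law for the vague topology on $\C\setminus\{0\}$.
\end{lemma}

\begin{proof}
In this proof, generations are those of the skeleton at times $n\tau$. Each individual $v$ carries a family $A_v$ of complex multipliers, one for each child, and $w_u$ is the product of the multipliers along the ancestral line of $u$. The families are independent copies of $(w_u(\tau))_u$. Their law is invariant under complex conjugation.

By \eqref{W} the processes $\Pi_n$ are tight. It suffices to show that $L_n=\E e^{-\int g\,d\Pi_n}$ converges when $g\ge0$ is Lipschitz and supported in $\{\eta\le|w|\le1/\eta\}$. Let $\mathcal S$ be the set of $u$ in generation $n$ with $\ell(n\tau)|w_u|\ge\eta$.

\smallskip\noindent{\bf Step 1.} {\it Independent rotations.}
Define $L_n^k$ like $L_n$, after rotating the subtree of each individual of generation $n-k$ by an independent uniform phase $U$. Then
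$$L_n^k=\E\prod_{v}\phi_k(\ell(n\tau)|w_v|),\qquad\phi_k(r)=\E\exp\Big(-\sum_ug(rUw_u(k\tau))\Big),$$
where $v$ runs over generation $n-k$. The function $\phi_k$ is continuous, and $1-\phi_k(r)=O(r^{2q})$ for every $q<1$. Also $\ell(n\tau)/\ell((n-k)\tau)\to e^{-ck\tau/2}$. By Proposition \ref{brw}(2), $L_n^k$ converges as $n\to\infty$ for each $k$.

\smallskip\noindent{\bf Step 2.} {\it Random reflections.}
Let $k'<k$. For each $v$ in generations $n-k,\dots,n-k'-1$, independently replace $A_v$ by its conjugate with probability $1/2$. This preserves the law of $\Pi_n$ and the set $\mathcal S$. It multiplies $w_u$ by a phase $e^{i\varphi_u}$ which depends only on the ancestor of $u$ in generation $n-k'$. Given the original multipliers, the $j$th Fourier coefficient of the law of $\varphi_u$ has modulus
$$\Gamma_j(u)=\prod_l|\cos(j\alpha_l)|,$$
where the $\alpha_l$ are the arguments of the $k-k'$ affected multipliers on the line of $u$.

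For $j\ne0$ let $a_j(q)=\E\sum_u|w_u(\tau)|^{2q}|\cos(j\arg w_u(\tau))|$. The vector of the root has a density, so $a_j(\gamma)<e^{\gamma c\tau}$. By continuity, $a_j(q)<e^{qc\tau}$ for some $q\in(\gamma,1)$. Given the first $n-k$ generations, the mean of $\sum_u(\ell(n\tau)|w_u|)^{2q}\Gamma_j(u)$ is
$$\Big(\frac{\ell(n\tau)}{\ell((n-k)\tau)}\Big)^{2q}W_{(n-k)\tau}(q)\,a_j(q)^{k-k'}e^{\chi(q)k'\tau}.$$
The first factor tends to $e^{-qck\tau}$. Hence, for fixed $j\neq0$, $k'$ and $\eps'>0$,
\begin{equation}\label{fourier}
\lim_{k\to\infty}\limsup_{n\to\infty}\PP\big(\Gamma_j(u)>\eps'\text{ for some }u\in\mathcal S\big)=0.
\end{equation}

\smallskip\noindent{\bf Step 3.} {\it Conclusion.}
Fix $\eps>0$, and choose $M$ with $\PP(\#\mathcal S>M)\le\eps$ for all $n$. Let $N(k)$ be the number of ancestors of $\mathcal S$ in generation $n-k$.

Suppose that $\#\mathcal S\le M$ and $N(k)=N(k')$. Then the phases attached to the distinct ancestors in generation $n-k'$ are conditionally independent. After the reflections, $e^{-\int g\,d\Pi_n}$ is a product of at most $M$ functions of one phase each. These functions take values in $[0,1]$ and have Lipschitz constant at most $CM$. Approximating them by Fej\'er means, we find $j_0$ and $\eps'$, depending only on $g,M,\eps$, with the following property: if $\Gamma_j(u)\le\eps'$ for all $1\le j\le j_0$ and $u\in\mathcal S$, then replacing the phases by independent uniform ones changes the conditional expectation by at most $\eps$.

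Take an integer $P\ge M/\eps$. By \eqref{fourier}, we can choose $0=k_0<k_1<\dots<k_P$ so that, for each pair $(k',k)=(k_{i-1},k_i)$ and all large $n$, this condition on $\Gamma_j$ fails with probability at most $\eps$. Since $N$ is nonincreasing, on $\{\#\mathcal S\le M\}$ we have $N(k_i)\ne N(k_{i-1})$ for at most $M$ indices $i$. Averaging over $i$ gives
$$\Big|L_n-\frac1P\sum_{i=1}^PL_n^{k_{i-1}}\Big|\le4\eps$$
for large $n$. By Step 1, $(L_n)$ is a Cauchy sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $x\in J$. A change of variables in \eqref{rho} gives
\begin{equation}\label{omega}
\omega(t):=\ln\frac{\ell(t)}{\theta_t(x)}=\int\big[\one_{|w|<1}-G_t(x,x+\ell(t)w)\big]\mu(dw).
\end{equation}
By \eqref{frontbd} and \eqref{expo}, the integrand is bounded in modulus by $C\min\{|w|,|w|^{-12}\}$. So $\omega$ is bounded and continuous. The Croft--Kingman lemma \cite[Theorem 2]{Ki} states that a continuous function has a limit at infinity if it has one along $(n\tau)_{n\geq1}$ for every $\tau>0$. It therefore suffices to show that
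\begin{equation}\label{ann}
\int_{\mathcal A}G_{n\tau}(x,x+\ell(n\tau)w)\,\mu(dw)
\end{equation}
converges for each $\tau>0$ and each annulus $\mathcal A=\{\eta\le|w|\le1/\eta\}$.

Let $\cR^{(u)}$ be the ranges, up to time $k\tau$, of the standard cascades attached to the dipoles present at time $(n-k)\tau$. Put $S_{n,k}=\bigcup_uw_u((n-k)\tau)\cR^{(u)}$. Then $d_H(\cR_{n\tau},S_{n,k})\le R_{(n-k)\tau}$. By Lemma \ref{front}, $R_{(n-k)\tau}/R_{n\tau}\to0$ in probability as $k\to\infty$, uniformly in $n\ge k$. By Lemma \ref{geom}, we may thus replace the integrand of \eqref{ann} by
$$\PP\big(x+\ell(n\tau)wS_{n,k}\subset J\big)=\E\prod_uG_{k\tau}\big(x,\,x+\ell(n\tau)\,w\,w_u((n-k)\tau)\big),$$
with an error in the integral which tends to $0$ as $k\to\infty$, uniformly in $n$.

Fix $k$. The function $\phi(v)=G_{k\tau}(x,x+v)$ is continuous outside $\p J-x$, and $1-\phi(v)=O(|v|^{2q})$ for every $q<1$ because $R_{k\tau}\in L^{2q}$. Since $\p J$ has zero area, Fubini's theorem shows that, for almost every $w$, the limit of $\Pi_n$ almost surely has no atom $v$ with $x+e^{-ck\tau/2}wv\in\p J$. For these $w$ the last expectation converges as $n\to\infty$, by Lemma \ref{angles}. Hence \eqref{ann} converges.

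We set $\lambda(x)=e^{-\lim\omega(t)}$. By \eqref{lip}, the convergence is locally uniform and $\ln\lambda$ is locally Lipschitz.
\end{proof}

\section{Factorization}

In this section we prove Theorems \ref{thm3} and \ref{thm4}. We write $p=(p_1,p_2)=(x,y)$, and for $w\in\C$ we put $w^1=(w,0)$ and $w^2=(0,w)$. Let $\mathcal D=\{p\in J^2:x\ne y\}$ and
$$\Lambda_t(p)=\int_0^t\big[\ln|x-y|^2+\rho_s(x)+\rho_s(y)\big]ds,\qquad Q_t(p)=\ln G_t(p)+\Lambda_t(p).$$
Theorem \ref{thm3} asserts that $Q_t(p)$ has a finite limit.

\begin{lemma}\label{reduced}
For large $t$, uniformly for $p$ in compact subsets of $\mathcal D$, we have $|Q_t(p)|\le Ct$ and
\begin{equation}\label{Qeq}
\p_tQ_t(p)=\sum_{j=1}^2\int_{|w|<e^{-t}}k_j(t,p,w)\big(e^{Q_t(p+w^j)-Q_t(p)}-1\big)\mu(dw)+O(te^{-t}),
\end{equation}
where $k_j(t,p,w)=G_t(p_j,p_j+w)(1+O(t|w|))\ge0$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm1}(b), $\ln G_t(p)=-\int_0^tm+O(t)$. By \eqref{omega}, $\rho_s=m(s)/2+O(1)$ locally uniformly. This gives the first claim.

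Let $\Sigma=\{z:|z-x|\ge e^{-t},\ |z-y|\ge e^{-t}\}$. The map $z\mapsto(z-x)/(z-y)$ carries $K(x,y;\cdot)$ to $\mu$, so
$$K(x,y;\Sigma)=\ln|x-y|^2+2t+O(e^{-t}).$$
Since $c>2$, there is $a>0$ with $I_t(-2t)\ge2at^2$ for large $t$. The upper bound in Theorem \ref{thm1}(b) holds on all of $J^2$, and it gives $G_t(d)\le e^{-2at^2+Ct}$ for $|d|\ge e^{-t}$. For $z\in\Sigma$, one of $(x,z)$ and $(z,y)$ has length at least $|x-y|/2$, and its value is at most $e^{Ct}G_t(p)$. Hence
$$G_t(x,z)G_t(z,y)\le e^{-at^2}G_t(p)\qquad(z\in\Sigma).$$
For the same reason,
$$\rho_t(p_j)=t+\int_{|w|<e^{-t}}[1-G_t(p_j,p_j+w)]\,\mu(dw)+O(e^{-t}).$$
Near $p_j$ we have $K(x,y;p_j+dw)=(1+O(|w|))\mu(dw)$. Dividing \eqref{main} by $G_t(p)$ and combining these estimates, we get
$$\p_tQ_t(p)=\sum_j\int_{|w|<e^{-t}}(1+O(|w|))\,G_t(p_j,p_j+w)\Big[\frac{G_t(p+w^j)}{G_t(p)}-1\Big]\mu(dw)+O(e^{-t}).$$
Write $\Delta$ for the increment from $p$ to $p+w^j$. The bracket equals $e^{-\Delta\Lambda}(e^{\Delta Q}-1)+(e^{-\Delta\Lambda}-1)$, and $\Delta\Lambda=O(t|w|)$ by \eqref{lip}. This proves \eqref{Qeq}.
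\end{proof}

Fix $p_0\in\mathcal D$. Let $U_r$ be the closed ball of radius $r$ about $p_0$, and choose $r$ with $U_{4r}\subset\mathcal D$.

\begin{lemma}\label{maxp}
Let $v$ be continuous on $[s,\infty)\times U_{2r}$ and differentiable in $t$, with $|v_t|\le C_0t$, and let $e(t)$ be continuous. Suppose that $\p_tv_t(p)\le e(t)$ whenever $t>s$, $p\in U_r$ and
\begin{equation}\label{touch}
v_t(p+w^j)-v_t(p)\le t^6|w|\qquad\text{for all }|w|<e^{-t},\ j=1,2.
\end{equation}
If $s$ exceeds a constant depending only on $C_0$ and $r$, then
$$v_t(p_0)\le\max_{p\in U_{2r}}\big(v_s(p)-s^5|p-p_0|^2\big)+\int_s^te(t')\,dt'\qquad(t\ge s).$$
\end{lemma}

\begin{proof}
Let $M(t)$ be the maximum of $v_t(p)-t^5|p-p_0|^2$ over $U_{2r}$. A maximum point $p$ satisfies $t^5|p-p_0|^2\le2C_0t$. So it lies in $U_r$ and satisfies \eqref{touch}. Evaluating at the same point at time $t-\eps$ gives $\limsup_{\eps\downarrow0}(M(t)-M(t-\eps))/\eps\le e(t)$. Since $M$ is continuous, $M(t)-M(s)\le\int_s^te$.
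\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $e_0(t)=Ct^6e^{-t}$, with $C$ large, and $E(s)=\int_s^\infty e_0$.

\smallskip\noindent{\bf Step 1.} {\it $Q$ is bounded.}
By \eqref{Qeq}, Lemma \ref{maxp} applies to $v=Q$ and to $v=-Q$ with $e=e_0$. Thus
\begin{equation}\label{restart}
\pm Q_t(p_0)\le\max_{p\in U_{2r}}\big(\pm Q_s(p)-s^5|p-p_0|^2\big)+E(s)\qquad(t\ge s).
\end{equation}
The constants are uniform when $p_0$ ranges over a compact subset of $\mathcal D$. So $Q$ is bounded on each such set, uniformly in $t$.

\smallskip\noindent{\bf Step 2.} {\it We prove that}
\begin{equation}\label{osc}
\lim_{t\to\infty}\ \sup_{|h|\le t^{-2}}|Q_t(p_0+h)-Q_t(p_0)|=0.
\end{equation}
For small $h\in\C^2$ let $v_t(p)=Q_t(p+h)-Q_t(p)$. In \eqref{Qeq}, denote the coefficient and the increment of $Q$ by $k_j,\Delta_j$ at $p$, and by $k_j',\Delta_j'$ at $p+h$. Then
$$\p_tv=\sum_j\int_{|w|<e^{-t}}\big[k_j'(e^{\Delta_j'}-e^{\Delta_j})+(k_j'-k_j)(e^{\Delta_j}-1)\big]\mu(dw)+O(te^{-t}).$$
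The increments are bounded by Step 1. Under \eqref{touch} we have $\Delta_j'-\Delta_j\le t^6|w|$, so the first term contributes at most $Ct^6e^{-t}$. By \eqref{lip}, the second contributes at most $C|h|+Cte^{-t}$. The same reasoning applies to $-v$. Lemma \ref{maxp} gives
$$|Q_t(p_0+h)-Q_t(p_0)|\le\max_{p\in U_{2r}}|Q_s(p+h)-Q_s(p)|+C|h|t+E(s).$$
Since $Q_s$ is continuous, the upper limit in \eqref{osc} is at most $E(s)$. Now let $s\to\infty$.

\smallskip\noindent{\bf Step 3.} {\it $Q_t(p_0)$ converges.}
If $|p-p_0|>s^{-2}$, then $s^5|p-p_0|^2>s$. By Step 1, such points do not affect the maximum in \eqref{restart} when $s$ is large. By \eqref{osc}, $\sup_{t\ge s}|Q_t(p_0)-Q_s(p_0)|\to0$ as $s\to\infty$. The theorem follows with $f=e^{\lim Q_t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $X$ be the pure jump L\'evy process started at $x$ with L\'evy measure $\one_{|w|<D}\,\mu$. Start an independent cascade from each jump $(X_{s-},X_s)$. The probability that all of them stay in $J$ up to time $t$ is
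$$\hat H_t(x)=\E\prod_{s\le t}G_{t-s}(X_{s-},X_s).$$
Lemma \ref{layer} holds for this system. Indeed, by \eqref{lyap2}, $e^{-Cs}\delta_\eta(X_s)^{-3/4}$ is a supermartingale and $\int_{|w|<D}F(x,x+w)\mu(dw)\le C\delta_\eta(x)^{-3/4}$; these facts replace \eqref{lyap} for the root. The proof of Theorem \ref{thm1}(a), with translations in place of similarities, now shows that $\hat H$ is locally H\"older and solves
$$\p_t\hat H_t(x)=\int_{|w|<D}\big[G_t(x,x+w)\hat H_t(x+w)-\hat H_t(x)\big]\mu(dw).$$
The martingale argument there identifies every bounded solution with $\hat H$. No iteration is needed, since the equation is linear. As $\int(\one_{|w|<D}-\one_{|w|<1})\,d\mu=\ln D$, the unique solution of \eqref{oneleg} is $H_t=D^t\hat H_t$.

By \eqref{expo} and the exponential formula for Poisson processes, for all $x\in J$,
$$\ln\hat H_t(x)\le-\int_0^t\!\int_{|w|<D}\big[1-\Psi_1(\ln|w|^2+m(s))\big]\mu(dw)\,ds\le-\frac12\int_0^tm+Ct.$$
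For a lower bound, forbid jumps larger than $\kappa\eps\ell(s)$ at time $t-s$, for all $s\in[0,t]$. This event has probability $\exp(-\frac12\int_0^tm+O(t))$. As in Step 4 of Section 3, with conditional probability at least $1/2$ the process stays near $x$ and the product is at least $e^{-Ct}$. Hence $\ln H_t=-\frac12\int_0^tm+O(1+t)$, locally uniformly in $J$.

Put $Q_t(x)=\ln H_t(x)+\int_0^t\rho_s(x)\,ds$. For large $t$ and $x$ in a compact set, these bounds give $|Q_t(x)|\le Ct$ and $\sup_JH_t\le e^{Ct}H_t(x)$. Equation \eqref{oneleg} reads
$$\p_tQ_t(x)=\int G_t(x,x+w)\Big[\frac{H_t(x+w)}{H_t(x)}-1\Big]\mu(dw),$$
and the region $|w|\ge e^{-t}$ contributes $O(e^{-at^2})$. By \eqref{lip}, $Q$ therefore satisfies \eqref{Qeq} with a single term $j=1$. Lemma \ref{maxp} and the three steps above use only \eqref{Qeq}, \eqref{lip} and the bound $|Q_t|\le Ct$. So $Q_t(x)$ converges. The remaining statements follow from Theorems \ref{thm2} and \ref{thm3}.
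\end{proof}

\end{document}
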